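\documentclass[a4paper,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{p_{\mathrm{FT}}}
\newcommand{\PL}{P_{\mathrm{L}}}
\newcommand{\Pres}{P_{\mathrm{res}}}
\newcommand{\Pdec}{P_{\mathrm{fail,dec}}}
\newcommand{\PML}{P_{\mathrm{ML}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dec}{\operatorname{dec}}

\begin{document}

\title{Matching Performance Limits and Critical Fault Rate of Shor-Style Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shor-style fault-tolerant quantum error correction repeats a noisy syndrome extraction until $t+1$ consecutive outcomes agree. The existing analytical bound on its decoding failure counts every cycle with more than $t+1$ faults as lost, and it has no converse. In this paper we prove upper and lower bounds without this truncation. Both describe the cycle as ideal error correction over a fading channel. For low-density parity-check codes at low noise, they determine the $(t+1)$-th root of the logical error probability up to a constant. For topological codes of distance $d$, they improve the existing bound by a factor $d^{d/2-o(d)}$ at polynomially small fault rates. They also locate a sharp transition at the fault rate $\ln\kappa/(\kappa t)$, where $\kappa$ counts the effective faulty locations of one round. Finally, we obtain the residual error probability up to an explicit second-order remainder.
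\end{abstract}

\section{Introduction}

Quantum information can be protected only by circuits that are themselves noisy. A stabilizer code specifies which errors can be removed once their syndrome is known. However, the gates and measurements that produce the syndrome add errors of their own, and may report it incorrectly. The performance of a code with ideal measurements is thus only a first indication of the performance of a fault-tolerant (FT) quantum error correction (QEC) scheme built on it.

Shor's scheme addresses both problems~\cite{Shor}. Each generator is measured by a gadget that limits the spread of faults, originally with cat states and later with flag qubits~\cite{CB,CR}. For a code correcting $t$ errors, the whole extraction is repeated until one syndrome appears $t+1$ times in a row, and that syndrome is decoded. This repetition is known to be costly. Shorter adaptive rules give better simulated pseudothresholds~\cite{TPB,Pato}, and the role of the full syndrome history in obtaining a threshold is noted in~\cite{Cat}.

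Most analytical results concern circuits of prescribed length. With a fixed number of jointly decoded rounds, surface codes and other low-density parity-check (LDPC) codes have a constant threshold~\cite{DKLP,KP,Got}. Circuit enumerators count the fault paths of a given circuit~\cite{KL} and yield bounds for families of non-adaptive circuits~\cite{GBT}. The number of rounds that a prescribed schedule needs is characterized in~\cite{ZL}. Under Shor's rule, in contrast, the length of the circuit is unbounded and is correlated with the errors to be corrected.

The closest work is that of Valentini, Forlivesi, and Chiani~\cite{VFC}, whose model we adopt. They separate decoding failures from residual errors, and bound the former using the number of faults that precede $t+1$ fault-free rounds. Their bound treats more than $t+1$ faults as a failure, and it places propagated errors on the data according to an idealized uniform occupancy model. They give no lower bound on the decoding failure. For the residual error they give a lower bound and a first-order upper bound, whose slopes differ.

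Our contributions are the following.
\begin{itemize}
\item We prove an upper bound on the logical error probability that needs neither truncation nor an occupancy model (Theorem~\ref{th:ub}).
\item We prove a lower bound of the same form, valid for every decoder (Theorem~\ref{th:lb}).
\item For LDPC families we show that the two bounds match at low noise, and we find the critical fault rate, with its exact constant and the order of the transition width (Theorem~\ref{th:crit}).
\item We give a two-sided, non-asymptotic estimate of the residual error probability (Theorem~\ref{th:res}).
\end{itemize}

Section~\ref{sec:pre} sets up the model. Sections~\ref{sec:dec} and~\ref{sec:res} treat decoding failures and residual errors. Section~\ref{sec:par} derives the parameters of specific codes, and Section~\ref{sec:cmp} compares the results with~\cite{VFC}. The theorems are proved in the appendices.

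\section{Preliminaries and Background}
\label{sec:pre}

\subsection{Quantum Error Correction: Codes and Decoders}

Consider an $[[n,k,d]]$ stabilizer code with $k\ge1$, $d\ge3$, and no stabilizer of weight one. Let $t=\lfloor(d-1)/2\rfloor$. The generators are $G_1,\dots,G_m$, with $m=n-k$, and $\gamma$ is their largest weight. Pauli errors are taken modulo phases and stabilizers, and are written additively. The syndrome of $E$ is $\sigma(E)$.

A decoder maps a syndrome $y$ to an error $\dec(y)$ with that syndrome, and $\dec(0)=0$. An error $E$ is \emph{correctable} if $E=\dec(\sigma(E))$. We denote by $\PML(\theta)$ the failure probability of the optimal decoder, with ideal measurements, on the depolarizing channel with error probability $\theta$.

\begin{definition}[Witness family]
A family $\mathcal U$ of sets of qubits is a witness family for a decoder if the support of every uncorrectable Pauli operator contains a member of $\mathcal U$. Its enumerator is $U(x)=\sum_{T\in\mathcal U}x^{|T|}$.
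\end{definition}

For instance, the sets of size $t+1$ form a witness family for any decoder that corrects $t$ errors.

\subsection{Quantum Error Correction: Faulty Extraction}

As in~\cite{VFC}, the codeword first suffers a depolarizing error $E_0$ with parameter $p\le3/4$. Every faulty location then applies independent single-qubit depolarizing noise with parameter $0<\pf\le3/4$. A two-qubit gate has two locations. A \emph{round} runs gadgets $1,\dots,m$ in order. Gadget $i$ measures $G_i$ and has $N_i$ locations, and $N=\sum_iN_i$. We use three properties of the flag-based and cat-based gadgets of~\cite{VFC}.
\begin{enumerate}
\item Including the correction driven by its flags, gadget $i$ adds an error $e_i$ on the support of $G_i$. It reports the syndrome bit of the incoming error plus a bit $b_i$. The pair $(e_i,b_i)$ depends only on the faults in that execution, and is zero if there are none.
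\item If the execution has $s\le t$ faults, then $e_i$ has a representative of weight at most $s$ on the support of $G_i$.
\item Each data qubit has a \emph{last location}, following its last gate of the round. A fault there is added to the data and changes no outcome of that round.
\end{enumerate}

\begin{definition}[Activity]
An execution of gadget $i$ is active if $(e_i,b_i)\ne0$, which happens with probability $q_i$. A round is active if one of its gadgets is.
\end{definition}

Let $\Gamma_i$ be the set of indices of the generators whose support meets that of $G_i$. We define
\begin{align}
a&=\prod_i(1-q_i), & a_0&=(1-\pf)^N,\\
\mu&=\sum_{j=1}^{t+1}a^{-j}, & \alpha&=\max_l\sum_{i\in\Gamma_l}q_i .
\end{align}
Thus $a$ is the probability of an inactive round, and $\mu$ is the mean waiting time for $t+1$ consecutive inactive rounds. Since $q_i\le N_i\pf$ and $a\ge a_0$, gate counts suffice to bound $\mu$ and $\alpha$ from above.

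We need two more parameters. The first is $\Lambda$, the maximum over the data qubits of the total number of locations in the gadgets acting on that qubit. The second is $\kappa$, one third of the number of pairs (location, Pauli error) in a round that activate their gadget when they are its only fault. The last locations show that $n\le\kappa\le N$.

\subsection{Quantum Error Correction: The Cycle}

Gadget $i$ alters the syndrome reported in its own round by a vector $A^{(i)}$. Bit $l$ of this vector is $0$ for $l<i$, is $b_i$ for $l=i$, and is $\sigma_l(e_i)$ for $l>i$. Set $B^{(i)}=A^{(i)}+\sigma(e_i)$. Both vectors are supported on $\Gamma_i$. A round is summarized by
\begin{equation}
(D,A,B)=\sum_i\big(e_i,A^{(i)},B^{(i)}\big).
\end{equation}
The triples $(D_r,A_r,B_r)$, $r\ge1$, of successive rounds are independent and identically distributed (i.i.d.). Put $D_0=E_0$ and $E_r=D_0+\dots+D_r$. Round $r$ reports
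\begin{equation}
y_r=\sigma(E_{r-1})+A_r=\sigma(E_r)+B_r ,
\end{equation}
so $y_{r+1}=y_r$ exactly when $A_{r+1}=B_r$. A nonzero bit $l$ of $A$ requires an active gadget in $\Gamma_l$, and hence
\begin{equation}
\label{eq:alpha}
\Prob{A=y}\le\alpha\qquad\text{for all } y\ne0 .
\end{equation}

The cycle stops at the first $R$ with $y_{R-t}=\dots=y_R$. It leaves the error $\Eout=E_R+\dec(y_R)$, whose syndrome is $B_R$. We formalize the events of~\cite{VFC} as
\begin{gather*}
P_{\mathrm{fail}}=\Prob{\Eout\ne0},\qquad \Pres=\Prob{B_R\ne0},\\
\Pdec=\Prob{\Eout\ne0\mid B_R=0}.
\end{gather*}
Our main quantity is the logical error probability
\begin{equation}
\PL=\Prob{\Eout\text{ is not correctable}} .
\end{equation}
It counts every loss that a further, ideal, correction cannot repair, including losses due to a wrong accepted syndrome. From the definitions,
\begin{gather}
(1-\Pres)\Pdec\le\PL, \label{eq:rel}\\
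\max\{\Pres,\PL\}\le P_{\mathrm{fail}}\le\Pres+\PL .
\end{gather}

\begin{definition}[Regular family]
A sequence of schemes with $n\to\infty$ is regular if $\ln n=o(t)$ and the following are bounded: $\gamma$, the $N_i$, and the number of generators acting on a qubit.
\end{definition}

Surface, color, and M\"obius codes with gadgets of bounded size are regular. In asymptotic statements, constants depend only on these bounds, and $o(1)$ terms are uniform in $p$ and $\pf$. Throughout, $\xi$ is an exponential random variable with unit mean.

\section{Decoding Failure Analysis}
\label{sec:dec}

\subsection{Upper Bound}

Faults prolong the cycle, and a longer cycle collects more faults. Our first result replaces this feedback with a number of rounds that is independent of the faults. For a fixed $r\ge0$, let $\Phi(r)$ be the probability that some sum $D_i+\dots+D_j$, with $0\le i\le j\le r$, is not correctable. This quantity involves neither reported syndromes nor the stopping rule.

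\begin{theorem}
\label{th:ub}
Let $K$ be geometric on $\{0,1,\dots\}$ with mean $\mu$. For every decoder,
\begin{equation}
\label{eq:ub}
\PL\le\Ex\,\Phi(K)+\mu(1-a)\alpha^t .
\end{equation}
Let $\mathcal U$ be a witness family. If $\gamma\le t+1$, or if all members of $\mathcal U$ have size at most $t+1$, then
\begin{equation}
\label{eq:phi}
\Phi(r)\le\min\{1,\,U(p+r\Lambda\pf)\}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ub}.
\end{proof}

As $\pf\to0$, the right side of \eqref{eq:ub} tends to the exact failure probability of the decoder with ideal gates. To evaluate it, note that $\Prob{K\ge r}\le e^{-r/(1+\mu)}$, so $K$ is stochastically smaller than $(1+\mu)\xi$. Moreover, $\Ex\,\xi^j=j!$ gives, for $b>0$,
\begin{equation}
\label{eq:mom}
\Ex(p+b\xi)^w\le\min\big\{(p+wb)^w,\;e^{p/b}\,w!\,b^w\big\}.
\end{equation}

\subsection{Lower Bound}

The converse requires control of accidental agreements between faulty rounds. Let $x_i=q_i/(1-q_i)$, and define
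\begin{gather}
\beta=3\max_i\sum_{i':\,\Gamma_{i'}\cap\Gamma_i\ne\emptyset}x_{i'},\qquad
\eta=t(e^\beta-1)\sum_ix_i,\notag\\
\zeta=\min\{1,2a^{t-3}e^{\eta}\},\qquad h=\max\{a,1-\zeta\},\notag\\
\mu_-=\frac{a\,a_0\,(1-a^{t-1})}{(1-a)\,\zeta}. \label{eq:mum}
\end{gather}

\begin{theorem}
\label{th:lb}
Let $t\ge2$ and $\gamma<d$. For every decoder,
\begin{equation}
\label{eq:lb}
\PL\ge h\,\Ex\,\PML(\theta(\xi)),
\end{equation}
where
\begin{equation}
1-\tfrac43\theta(\xi)=\big(1-\tfrac43p\big)\exp\big(-\tfrac43\mu_-\pf\,\xi\big).
\end{equation}
The same bound holds for $(1-\Pres)\Pdec$, with $h-\Pres$ in place of $h$.

Suppose instead that the correction and the final ideal decoding may use all the syndromes and flags of the cycle. Then
\begin{equation}
\label{eq:hist}
\PL\ge\frac{h\lambda}{1+2\lambda},\qquad\lambda=\mu_-\Big(\frac{\pf}{3}\Big)^{t+1}.
\end{equation}
\end{theorem}
\begin{proof}
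See Appendix~\ref{app:lb}.
\end{proof}

\begin{remark}
Both \eqref{eq:ub} and \eqref{eq:lb} average an ideal-measurement failure probability over a random noise level that is common to all qubits. This is the structure of a slowly fading channel, whose outage limits in QEC were studied in~\cite{Out}. Here the fading is produced by the stopping rule.
\end{remark}

\subsection{Critical Fault Rate}

By minimum weight (MW) decoding we mean either minimum Pauli weight or, for Calderbank--Shor--Steane codes, separate minimum weight decoding of the $X$ and $Z$ parts.

\begin{theorem}
\label{th:crit}
For a regular family there are constants $c,C,p_0>0$ such that the following hold for all large $n$. The upper bounds hold for MW decoding, and the lower bounds for every decoder.
\begin{enumerate}
\item[i)] If $t\mu\pf\le1$, then with $p_{\mathrm{eff}}=p+t\mu\pf$,
\begin{equation}
\label{eq:match}
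(c\,p_{\mathrm{eff}})^{t+1}\le\PL\le n\,(C\,p_{\mathrm{eff}})^{t+1}.
\end{equation}
The same holds for $\Pdec$.
\item[ii)] If $p,\pf\le p_0$, then with $z=\kappa t\pf-\ln\kappa$,
\begin{equation}
\label{eq:window}
\begin{aligned}
\PL&\le\exp(-c\,e^{-z})+o(1),\\
\PL&\ge(1-4^{-k})\exp(-C\,e^{-z})-o(1).
\end{aligned}
\end{equation}
\item[iii)] Fix $\epsilon>0$. If $(1+\epsilon)\ln\kappa/\kappa\le\pf\le p_0$, then $\PL\ge1/2-o(1)$, even for decoders that use all the syndromes and flags of the cycle.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:crit}.
\end{proof}

Since $n^{1/(t+1)}\to1$, part i) says that $\PL^{1/(t+1)}=\Theta(p_{\mathrm{eff}})$. Part ii) identifies the critical fault rate
\begin{equation}
\label{eq:pstar}
\pf^{\star}=\frac{\ln\kappa}{\kappa\,t}.
\end{equation}
Within a window of width $O(1/(\kappa t))$ around $\pf^\star$, the scheme passes from reliable operation to performing no better than a random guess of the logical class. Part iii) shows that no decoder can restore a constant threshold while the stopping rule is kept.

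\section{Residual Error Analysis}
\label{sec:res}

Let $\pi_i=\Prob{B^{(i)}\ne0\mid A^{(i)}=0}$, which is determined by the faults of gadget $i$ alone and satisfies $\pi_i\le q_i$. Let $\rho$ be one third of the number of single faults in a round that give $A=0$ and $B\ne0$.

\begin{theorem}
\label{th:res}
For all $p$ and $\pf$,
\begin{equation}
\Big|\Pres-1+\prod_i(1-\pi_i)\Big|\le\delta,
\end{equation}
where
\begin{equation}
\delta=\frac{m\alpha^2}{a}+\frac{1-a}{a}\sum_{j=1}^t\Big(\frac{\alpha}{a}\Big)^j+\mu(1-a)\alpha^t .
\end{equation}
For a regular family with $n\pf=O(1)$, it follows that
\begin{equation}
\label{eq:resasy}
\Pres=1-e^{-\rho\pf}+O(n\pf^2).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:res}.
\end{proof}

Counting single faults is also the idea behind the upper bound of~\cite[Theorem~3]{VFC}. The new element is the two-sided remainder. Since $\rho\ge n$, the relative error in \eqref{eq:resasy} is $O(\pf)$, even when the cycle typically contains many faults.

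\section{Parameters of Specific Codes}
\label{sec:par}

\subsection{LDPC Codes}

We recall the cluster argument of~\cite{KP,Got}. Join two qubits if they share a generator, and let $\Delta$ be the maximum degree of this graph. There are at most $n(e\Delta)^s$ connected sets of size $s$.

Suppose that MW decoding of a Pauli operator $E$ returns $E'$ and fails. The restriction of $E+E'$ to each connected component of its support has zero syndrome. On some component $Y$ it is a nontrivial logical operator, so $|Y|\ge d$. Replacing $E'$ by $E$ on $Y$ preserves the syndrome, so by minimality $E$ acts on at least half of $Y$. The same reasoning applies to the $X$ and $Z$ parts separately.

Hence the subsets of size $\lceil s/2\rceil$ of the connected sets of size $s\ge d$ form a witness family, and $U(x)\le2n\sum_{w>t}(4e^2\Delta^2x)^w$. With $C_0=8e^2\Delta^2$, this gives
\begin{equation}
\label{eq:ldpc}
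\min\{1,U(x)\}\le n\,(C_0x)^{t+1}\qquad\text{for all }x\ge0 .
\end{equation}

\subsection{Surface Code}

Consider the $[[2d^2-2d+1,1,d]]$ surface code with odd $d\ge7$ and minimum weight perfect matching. We use the flag gadgets of~\cite{VFC}, whose corrections have the Pauli type of the measured generator. Gadgets of weight three have $10$ locations and those of weight four have $24$. Therefore $N=8(d-1)(6d-7)$, and $\alpha\le9\cdot24\,\pf$.

The constants improve if the proof of \eqref{eq:phi} is applied to the $X$ and $Z$ parts separately. In an $X$-type gadget, only one Pauli component of each fault can affect the flags or the $X$ part of the data error. This component is present with probability $2\pf/3$. A $Z$-type gadget affects the $X$ part on a qubit only through the location on that qubit. Each qubit thus has at most $2\cdot24+2=50$ relevant locations per round. The argument of $U$ becomes $x=\frac23(p+50\,r\pf)$, and the same holds for the $Z$ part.

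A matching failure requires a self-avoiding path of length $s\ge d$ between opposite boundaries, with at least half of its qubits in error~\cite{DKLP}. For each type there are at most $d\,3^{s-1}$ such paths, and each has at most $2^{s-1}$ subsets of size $\lceil s/2\rceil$. For $u=36x<1$, summing over $s$ and both types gives
\[
\Phi(r)\le\frac{7d}{18}\,\frac{u^{t+1}}{1-u}.
\]
Since $1\le u^{t+1}+(t+1)(1-u)$ and $\Phi(r)\le1$, we get $\Phi(r)\le[1+7d(t+1)/18]u^{t+1}$, which is also true for $u\ge1$. With $b=50(1+\mu)\pf$, \eqref{eq:ub} and \eqref{eq:mom} yield
\begin{align}
\PL\le{}&\Big[1+\frac{7d(t+1)}{18}\Big]e^{p/b}\,(t+1)!\,(24b)^{t+1}\notag\\
&+\mu(1-a)\alpha^t . \label{eq:surf}
\end{align}

\section{Comparison with the Previous Bound}
\label{sec:cmp}

The bound of~\cite[Theorem~1]{VFC} is a sum of nonnegative terms. One of them is at least the probability that $t+2$ or more faulty rounds precede $t+1$ consecutive fault-free rounds. Whatever decoder data are supplied, that bound is therefore at least
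\begin{equation}
\label{eq:floor}
Q=\big[1-(1-\pf)^{(t+1)N}\big]^{t+2}.
\end{equation}

Consider first a regular family with $\nu=(t+1)N\pf\le1$ and $p=O(\pf)$. Then $Q\ge(\nu/2)^{t+2}$ and $\mu\le4(t+1)$, so $p_{\mathrm{eff}}=O(t^2\pf)$. The ratio between $Q$ and the upper bound in \eqref{eq:match} is at least
\begin{equation}
\frac{\nu}{2n}\Big(\frac{c'N}{t}\Big)^{t+1}
\end{equation}
for a constant $c'>0$. For surface and color codes $N=\Theta(d^2)$, so the ratio is $d^{d/2-o(d)}$ whenever $1/\pf$ is polynomial in $d$. By the lower bound in \eqref{eq:match}, no further improvement can exceed a factor $e^{O(d)}$.

At higher noise, $Q\to1$ as soon as $\nu-\ln t\to\infty$. For the surface code this happens beyond $\pf\sim\ln d/(24d^3)$. The true transition \eqref{eq:pstar} is at $\pf^\star\sim2\ln d/(\kappa_4d^3)$, where $\kappa_4\le24$ is the contribution of a weight-four gadget to $\kappa$. There is thus a range of at least a factor of two in which the previous bound tends to one while $\PL$ tends to zero.

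\begin{table}[t]
\centering
\caption{Surface code with $\pf=p/10$: evaluation of \eqref{eq:floor} and \eqref{eq:surf}}
\label{tab}
\begin{tabular}{ccccc}
\toprule
$d$ & $\pf$ & $1+\mu$ & Bound of~\cite{VFC} & This work\\
 & & (at most) & (at least) & (at most)\\
\midrule
$25$ & $10^{-6}$ & $16.9$ & $4.8\cdot10^{-8}$ & $8.2\cdot10^{-11}$\\
$25$ & $10^{-7}$ & $14.5$ & $4.2\cdot10^{-21}$ & $1.2\cdot10^{-24}$\\
$35$ & $10^{-7}$ & $20.0$ & $3.4\cdot10^{-20}$ & $1.2\cdot10^{-29}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} evaluates the closed forms at finite length, using $a\ge a_0$. No simulation is involved. In these cases Theorem~\ref{th:res} gives $\Pres<0.03$. The last column includes the resulting factor from \eqref{eq:rel}, so it bounds both $\PL$ and $\Pdec$.

The constants in \eqref{eq:surf} are generous, and we claim no numerical gain for the distance-three examples of~\cite{VFC}. Likewise, $\mu_-$ is close to $\mu$ in order of magnitude only when $N\pf$ and $\eta$ are small.

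\section{Conclusions}

We have bounded the logical error probability of a Shor-style cycle from both sides, in terms of ideal decoding at a random noise level. For regular families the bounds match up to the constant in the base at low noise, and they place the critical fault rate at $\ln\kappa/(\kappa t)$. The residual error probability is determined up to a second-order remainder.

The results concern the uncapped repetition rule, with flag corrections applied inside each gadget. Extending them to the adaptive rules of~\cite{TPB,Pato} remains open. So does the question of whether a decoder using the full record can approach the limit $\ln\kappa/\kappa$ in Theorem~\ref{th:crit}.

\appendices

\section{Proof of Theorem~\ref{th:ub}}
\label{app:ub}

Let $\mathcal B(r)$ be the event whose probability is $\Phi(r)$. Let $\mathcal M$ be the event that $A_j\ne0$ for all $R-t\le j\le R$.

Suppose that neither $\mathcal M$ nor $\mathcal B(R)$ occurs. Choose $j$ in the last window with $A_j=0$. Then $y_R=y_j=\sigma(E_{j-1})$, and $E_{j-1}$ is correctable. Hence $\Eout=D_j+\dots+D_R$, which is also correctable. It follows that $\PL\le\Prob{\mathcal B(R)}+\Prob{\mathcal M}$.

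Let $R'$ be the first time at which $t+1$ consecutive inactive rounds have been completed. These rounds report the same syndrome, so $R\le R'$. The number of active rounds up to $R'$ is geometric with mean $a^{-(t+1)}-1=\mu(1-a)$; see~\cite{AH} and~\cite[Appendix~B]{VFC}. Wald's identity gives $\Ex R'=\mu$.

Now take $K$ independent of all rounds. The number of active rounds among the first $K$ has generating function $1/[1+\mu(1-a)(1-v)]$ in the variable $v$. It is therefore geometric with the same mean. In both experiments, given which rounds are active, the active rounds are i.i.d.\ with the law of a round conditioned on being active. The ordered list of active rounds thus has the same law up to $R'$ as up to $K$. The event $\mathcal B(r)$ grows with $r$, and depends only on $E_0$ and on this list. Hence
\[
\Prob{\mathcal B(R)}\le\Prob{\mathcal B(R')}=\Ex\,\Phi(K).
\]

If $\mathcal M$ occurs and $R=r+t$, then round $r$ is active and $A_{j+1}=B_j\ne0$ for $r\le j<r+t$. By \eqref{eq:alpha}, this pattern has probability at most $(1-a)\alpha^t$. It is independent of $\{R\ge r\}$, which depends on earlier rounds only. Summing over $r$ and using $\Ex R\le\mu$ gives
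\begin{equation}
\label{eq:M}
\Prob{\mathcal M}\le\mu(1-a)\alpha^t ,
\end{equation}
and \eqref{eq:ub} follows.

For \eqref{eq:phi}, represent the error of each gadget execution by a lightest operator on the support of its generator. Let $H$ be the union of the supports of these operators over $r$ rounds, together with the support of the channel error. Every sum $D_i+\dots+D_j$ has a representative on $H$. Thus $\mathcal B(r)$ implies $T\subseteq H$ for some $T\in\mathcal U$.

Assign each qubit of $T$ to the channel or to an execution that covers it. An execution receives $w\le\min\{|T|,\gamma\}\le t+1$ qubits, so by property 2) it has at least $w$ faults. Each qubit of $T$ can therefore be matched to its own channel error, or to a distinct fault among the at most $r\Lambda$ locations of the gadgets acting on it. A union bound over the matchings gives $\Prob{T\subseteq H}\le(p+r\Lambda\pf)^{|T|}$. Summing over $T$ proves \eqref{eq:phi}.

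\section{Proof of Theorem~\ref{th:lb}}
\label{app:lb}

\begin{lemma}
\label{lem:agree}
The probability $\omega$ that $t$ given consecutive rounds report the same syndrome satisfies $\omega\le a^{t-2}e^\eta$.
\end{lemma}
\begin{proof}
Form a graph on the executions $(i,r)$, $1\le r\le t$. Distinct executions $(i,r)$ and $(i',r')$ are adjacent if $|r-r'|\le1$ and $\Gamma_i\cap\Gamma_{i'}\ne\emptyset$. Give $v=(i,r)$ the weight $x_v=x_i$. The set of active executions equals $Y$ with probability $a^t\prod_{v\in Y}x_v$.

An active gadget has $(A^{(i)},B^{(i)})\ne0$. Otherwise $b_i=0$ and $\sigma(e_i)=0$, and $\gamma<d$ forces $e_i=0$. If all rounds agree, then for $1<r<t$ we have $A_r=B_{r-1}$ and $B_r=A_{r+1}$. Each nonzero bit contributed in round $r$ must then be cancelled by an adjacent active execution. Hence $Y$ can have isolated vertices only in rounds $1$ and $t$.

The remaining vertices of $Y$ can be partitioned into stars, each with at least one leaf, by taking a minimal edge cover. The possible sets of isolated vertices have total weight at most $\prod_i(1+x_i)^2=a^{-2}$. The stars centered at $v$ have total weight
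\[
x_v\Big[\prod_{v'\sim v}(1+x_{v'})-1\Big]\le x_v(e^\beta-1).
\]
Therefore $\omega\le a^{t-2}\prod_v[1+x_v(e^\beta-1)]\le a^{t-2}e^\eta$.
\end{proof}

\emph{Regeneration.} Let $\ell_r$ be the length of the run of equal syndromes ending at round $r$. The pairs $(B_r,\ell_r)$ form a Markov chain that does not depend on $E_0$, and the cycle stops when $\ell_r=t+1$. Let $o$ be the state $(0,1)$. Cut the cycle at its visits to $o$. This produces an initial segment, followed by \emph{excursions} that start from $o$ and end by returning to $o$ or by stopping. Let $u>0$ be the probability that an excursion stops.

Call $r$ a run start if $\ell_r=1$. Given the past, a run started at $r$ stops the cycle only if rounds $r+1,\dots,r+t$ agree, which has probability $\omega$. Suppose that $B_r\ne0$ at a run start. With probability $a$ the next round is inactive. It then disagrees with round $r$ and brings the chain to $o$.

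Consequently, the initial segment and each excursion contain on average at most $1/a$ run starts with $B_r\neq0$. An excursion has one more run start, at $o$ itself. By Lemma~\ref{lem:agree},
\[
u\le\omega(1+1/a)\le2a^{t-3}e^\eta ,
\]
so $u\le\zeta$. In the same way, the cycle stops without visiting $o$ with probability at most $\zeta$. An inactive first round also leads to $o$. Hence $o$ is visited with probability at least $h$, and from now on we condition on this event.

The number of returning excursions is geometric with mean $(1-u)/u$. We realize it as a Poisson variable with mean $\xi(1-u)/u$. The returning excursions are i.i.d. The initial segment and the final excursion are independent of them and of $\xi$.

\emph{Marked excursions.} Let $F$ be a Pauli operator with $\sigma(F)\ne0$ and weight at most $w$, and let $0\le g\le t-2$. Consider the excursion consisting of
\begin{itemize}
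\item $g$ inactive rounds;
\item one round whose only faults are the factors of $F$, at the last locations of their qubits;
\item one inactive round.
\end{itemize}
(Last locations are used for a similar purpose in~\cite{ZL}.) The middle round has $A=0$ and $B=\sigma(F)$. It extends the run to length $g+2\le t$, so the cycle does not stop. The next round disagrees and returns the chain to $o$.

This excursion adds exactly $F$ to the data, and its probability is at least $a^{g+1}a_0(\pf/3)^w$. Distinct pairs $(g,F)$ give disjoint events. Using auxiliary randomness, we mark a part of each event that has probability exactly $(u/\zeta)\,a^{g+1}a_0(\pf/3)^w$.

Fix a collection of operators $F$ and sum over $g$. By Poisson splitting, given $\xi$, the numbers of excursions marked with the different $F$ are independent Poisson variables with mean
\begin{equation}
\label{eq:pois}
\xi\,\mu_-(\pf/3)^w .
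\end{equation}
Given $\xi$, they are also independent of the unmarked excursions.

\emph{Proof of \eqref{eq:lb}.} Use the $3n$ operators of weight one, with $w=1$. Let $V$ be the sum of $E_0$ and the errors of all marked excursions. Given $\xi$, the components of $V$ on different qubits are independent. On one qubit, a given nonidentity Pauli operator anticommutes with two of the three marks. By \eqref{eq:pois}, the total number of these two marks has mean parity $\exp(-4\xi\mu_-\pf/3)$. Including the channel, $V$ is therefore depolarizing with parameter $\theta(\xi)$.

Write $E_R=V+W$. Given $\xi$, the error $V$ is independent of $(W,B_R)$. The output is correctable exactly when
\[
V=W+\dec\big(\sigma(V)+\sigma(W)+B_R\big)+\dec(B_R).
\]
For fixed $(W,B_R)$, the right side is a function of $\sigma(V)$. Equality thus fails with probability at least $\PML(\theta(\xi))$, which proves \eqref{eq:lb}.

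The event $\{B_R=0\}$ is determined by the final excursion and is independent of $\xi$. The unconditional probability that $o$ is visited and $B_R=0$ is at least $h-\Pres$. Restricting to this event gives the claim for $(1-\Pres)\Pdec$.

\emph{Proof of \eqref{eq:hist}.} We use the standard pairing of errors that differ by a logical operator; see, e.g.,~\cite{BHT}. Split a logical operator of weight $d$ into factors $F_1$ and $F_2$, of weights $t+1$ and $d-t-1\le t+1$. They have the same syndrome. It is nonzero, since otherwise both factors would be stabilizers.

Mark $F_1$ and $F_2$ with $w=t+1$. The total number of marked excursions is geometric with mean $2\lambda$, so it is positive with probability $2\lambda/(1+2\lambda)$. In that case, reveal everything except whether the first marked excursion carries $F_1$ or $F_2$. The two alternatives are equally likely. They produce the same syndromes, flags, and output syndrome, and they differ by a logical operator. Any decoder then fails with probability at least $1/2$.

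\section{Proof of Theorem~\ref{th:crit}}
\label{app:crit}

\emph{Two bounds on $\PML$.} Let $F_1$ and $F_2$ be as above, and condition on the error outside the support of $F_1+F_2$. For $\theta\le3/4$, each of the patterns $F_1$ and $F_2$ has probability at least $[\theta(1-\theta)/3]^{t+1}$. At most one of them is corrected. Hence
\begin{equation}
\label{eq:ml1}
\PML(\theta)\ge(\theta/12)^{t+1}.
\end{equation}

Next, the depolarizing channel spares each qubit with probability $\chi=1-4\theta/3$, and applies a uniform Pauli operator to the others. Except with probability $n(e\Delta\chi)^d$, the spared qubits contain no connected set of size $d$. They then support no nontrivial logical operator. By the cleaning lemma~\cite{BT}, every logical operator then has a representative on the other qubits. Given the spared set and the syndrome, all $4^k$ logical classes are thus equally likely. It follows that
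\begin{equation}
\label{eq:ml2}
\PML(\theta)\ge(1-4^{-k})\big[1-n(e\Delta\chi)^d\big].
\end{equation}

\emph{Parameter estimates.} For large $n$ we have $t\ge2$ and $\gamma\le t+1<d$, so Theorems~\ref{th:ub} and~\ref{th:lb} apply. Also $N=O(\kappa)$ and $\kappa=\Theta(n)$. Expanding each $q_i$ to first order, both $-\ln a$ and $\sum_ix_i$ equal $\kappa\pf[1+O(\pf)]$. Moreover $\alpha,\beta=O(\pf)$, so $\eta=O(\kappa t\pf^2)$. Put $\varepsilon=\mu\pf$ and $\varepsilon_-=\mu_-\pf$. We distinguish two ranges.

In \emph{range I}, $\kappa t\pf\le3\ln\kappa$. Since $\ln n=o(t)$, we have $N\pf=o(1)$ and $\eta=o(1)$, and $a$, $a_0$, $h$ tend to one. Furthermore,
\[
a^{-(t+1)}=[1+o(1)]\,\kappa e^z,\qquad 1-a=[1+o(1)]\,\kappa\pf .
\]
From $\mu=(a^{-(t+1)}-1)/(1-a)$ we obtain
\begin{equation}
\label{eq:eps}
\varepsilon=[1+o(1)]\,(1-a^{t+1})\,e^z .
\end{equation}
Since $(1-a^{t-1})/(1-a^{t+1})\ge(t-1)/(t+1)\ge1/3$, \eqref{eq:mum} gives, for large $n$,
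\begin{equation}
\label{eq:ratio}
\varepsilon_-/\varepsilon\ge a^5a_0e^{-\eta}/6\ge1/7 .
\end{equation}

In \emph{range II}, $\kappa t\pf>3\ln\kappa$ and $\pf\le p_0$. Here we use
\begin{equation}
\label{eq:big}
\frac{a\,a_0}{\zeta}\ge\frac12\exp\Big(\kappa t\pf\big[1-O(\pf)-O(1/t)\big]\Big).
\end{equation}
Choose $p_0$ so that the bracket is at least $1/2$ for large $n$. Then the left side is at least $\kappa^{3/2}/2$, so $\zeta\to0$ and $h\to1$. Since $1-a\le N\pf$ and $1-a^{t-1}\ge1/2$, we also get $\varepsilon_-\ge\kappa^{3/2}/(4N)\to\infty$.

\emph{Part i).} The hypothesis gives $\pf\le1/t^2$ and $a^{-(t+1)}-1=\mu(1-a)\le N$. We are therefore in range I. By \eqref{eq:ub}--\eqref{eq:mom} and \eqref{eq:ldpc},
\[
\PL\le n\,C_0^{t+1}\big[p+(t+1)(1+\mu)\Lambda\pf\big]^{t+1}+N\varepsilon\,\alpha^t .
\]
Both terms are at most $n[O(p_{\mathrm{eff}})]^{t+1}$, which proves the upper bound.

For the lower bound, restrict \eqref{eq:lb} to $\xi\ge t$, an event of probability $e^{-t}$. There $\theta(\xi)\ge p$. By \eqref{eq:ratio} and $t\varepsilon\le1$, also
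\[
\theta(\xi)\ge\tfrac34\big(1-e^{-4t\varepsilon/21}\big)\ge t\varepsilon/14 .
\]
Hence $\theta(\xi)\ge p_{\mathrm{eff}}/15$, and \eqref{eq:ml1} gives $\PL\ge h\,e^{-t}(p_{\mathrm{eff}}/180)^{t+1}$.

Finally, $\Pres=o(1)$ by \eqref{eq:resasy}. The bounds carry over to $\Pdec$ through \eqref{eq:rel} and Theorem~\ref{th:lb}.

\emph{Part ii), upper bound.} In range II we have $e^{-z}<\kappa^{-2}$ and the claim is trivial, so assume range I. Take $p_0\le1/(4C_0)$. If $K\Lambda\pf\le1/(4C_0)$, then \eqref{eq:phi} and \eqref{eq:ldpc} give $\Phi(K)\le n2^{-(t+1)}=o(1)$. Since $1+\mu\le2\mu$, the opposite event has probability at most $\exp[-1/(8C_0\Lambda\varepsilon)]$. By \eqref{eq:eps}, $\varepsilon\le2e^z$. The last term of \eqref{eq:ub} is at most $a^{-(t+1)}\alpha^t=O(\kappa^3\alpha^t)=o(1)$. Adding the three contributions proves the bound.

\emph{Part ii), lower bound.} Let $C_1=\frac34\ln(2e\Delta)$. If $\xi\ge C_1/\varepsilon_-$, then $1-4\theta(\xi)/3\le1/(2e\Delta)$. By \eqref{eq:lb} and \eqref{eq:ml2},
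\[
\PL\ge h\,(1-4^{-k})(1-n2^{-d})\,e^{-C_1/\varepsilon_-}.
\]
In range II this is $1-4^{-k}-o(1)$. In range I with $z\ge-\frac12\ln\kappa$, we have $a^{t+1}=o(1)$. Then \eqref{eq:eps} and \eqref{eq:ratio} give $\varepsilon_-\ge e^z/8$, as required. For smaller $z$, the term $\exp(-Ce^{-z})$ is itself $o(1)$.

\emph{Part iii).} We are in range II, so $h\to1$. Also $\mu_-\ge a\,a_0/\zeta$. If $\pf\le\kappa^{-1/2}$, the bracket in \eqref{eq:big} is $1-o(1)$, and $\mu_-\ge\frac12\kappa^{(1+\epsilon/2)t}$. Otherwise $\mu_-\ge\frac12\exp(t\sqrt\kappa/2)$. In both cases $(\pf/3)^{t+1}\ge\kappa^{-(t+1)}$, so $\lambda\to\infty$. The claim follows from \eqref{eq:hist}.

\section{Proof of Theorem~\ref{th:res}}
\label{app:res}

\emph{One round.} Let $\mathcal Z$ be the event that $A^{(i)}=0$ for all $i$. It implies $A=0$ and has probability at least $a$. Given $\mathcal Z$, the gadgets are independent, and some $B^{(i)}$ is nonzero with probability $1-\prod_i(1-\pi_i)$.

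Suppose that the vectors $A^{(i)}$ sum to zero without all being zero. Then two active gadgets lie in a common $\Gamma_l$, which has probability at most $m\alpha^2/2$. The same holds for the vectors $B^{(i)}$. Dividing each of these two probabilities by $a$ gives
\begin{equation}
\label{eq:r1}
\Big|\Prob{B\ne0\mid A=0}-1+\prod_i(1-\pi_i)\Big|\le\frac{m\alpha^2}{a}.
\end{equation}

\emph{The last round.} The event $\{R=r,\,A_r=0\}$ is the intersection of $\{A_r=0\}$ with an event that depends on earlier rounds only. Hence $\Prob{B_R\ne0\mid A_R=0}=\Prob{B\ne0\mid A=0}$, and
\begin{equation}
\label{eq:r2}
\big|\Pres-\Prob{B\ne0\mid A=0}\big|\le\Prob{A_R\ne0}.
\end{equation}

If $A_R\ne0$, then either $\mathcal M$ occurs or, for some $1\le j\le t$, the event
\[
\mathcal W_j=\{A_{R-j}=0,\ A_{R-j+1}\ne0,\ \dots,\ A_R\ne0\}
\]
occurs. Let $\mathcal C_{r,j}$ be the event that the cycle would stop exactly at $r$ if rounds $r-j,\dots,r$ were replaced by inactive ones. It depends only on the rounds before $r-j$, so
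\[
a^{j+1}\,\Prob{\mathcal C_{r,j}}\le\Prob{R=r}.
\]
On $\{R=r\}\cap\mathcal W_j$, rounds $r-j,\dots,r$ all report $\sigma(E_{r-j-1})$. Inactive rounds would report the same, so $\mathcal C_{r,j}$ occurs. In addition, round $r-j$ is active, and $A_{i+1}=B_i\ne0$ for $r-j\le i<r$. By independence and \eqref{eq:alpha},
\[
\Prob{R=r,\,\mathcal W_j}\le\Prob{\mathcal C_{r,j}}\,(1-a)\alpha^j .
\]
Summing over $r$ gives $\Prob{\mathcal W_j}\le(1-a)\alpha^j/a^{j+1}$. Together with \eqref{eq:M}, \eqref{eq:r1}, and \eqref{eq:r2}, this proves the first claim.

For a regular family with $n\pf=O(1)$, the probability $a$ is bounded away from zero, $1-a=O(n\pf)$, and $\alpha=O(\pf)$. Also $\mu\le(t+1)a^{-(t+1)}$. Each term of $\delta$ is therefore $O(n\pf^2)$. Finally, $-\sum_i\ln(1-\pi_i)=\rho\pf+O(n\pf^2)$, which gives \eqref{eq:resasy}.

\end{document}
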